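\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kzero}{\mathrm{K}_0}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\aff}{\mathrm{Aff}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\locdim}{\operatorname{loc.dim}}

\begin{document}

\title[Gap functions and local homology]{Villadsen algebras beyond the comparison radius function: gap functions and local homology}
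\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliott and Niu asked whether their comparison radius function exists for every simple C*-algebra, or at least for those of stable rank one. It is shown that it does not: every closed upper set of positive continuous affine functions on a metrizable Choquet simplex is the set of gap functions of a simple AH algebra of stable rank one.

Where the function does exist, it is shown not to suffice for classification. The Cuntz semigroup of a Villadsen algebra detects integral local homology of the seed space. This gives infinitely many Villadsen algebras with contractible seed spaces which have the same Elliott invariant and the same comparison radius function, but different Cuntz semigroups.
\end{abstract}

\maketitle

\section{Introduction}

The algebras constructed by Villadsen in \cite{Vill-perf} are simple, nuclear, and of stable rank one, and in general do not absorb the Jiang-Su algebra. Elliott, Li, and Niu showed in \cite{ELN} that, for a fixed well-behaved seed space, they are nevertheless classified by the $\Kzero$-group and the radius of comparison. Hirshberg and Phillips showed in \cite{HP} that one number is not enough for general simple AH algebras, even those with diagonal maps.

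In \cite{EN}, Elliott and Niu replaced this number by a function on traces. A positive continuous affine function $h$ on $\tr(A)$ is a \emph{gap function} if, for all $a,b\in(A\otimes\mathcal K)^+$,
$$\mathrm d_\tau(a)+h(\tau)<\mathrm d_\tau(b),\ \tau\in\tr(A)\quad\Longrightarrow\quad a\precsim b.$$
Denote the set of gap functions by $G_A$. The \emph{comparison radius function} is the upper semicontinuous affine function $r_\infty$, if there is one, such that $G_A=\{h:h\geq r_\infty\}$. Elliott and Niu computed $r_\infty$ for UHF-Villadsen algebras over finite simplicial complexes, and used it to classify the algebras over $[0,1]^2$ and $[0,1]\vee[0,1]^2$ together. They left two questions:
\begin{enumerate}
\item Does $r_\infty$ exist for all simple C*-algebras, or for all those of stable rank one (Remark 5.16 of \cite{EN})?
\item Do the seed spaces $[0,1]\vee[0,1]^2$ and $[0,1]\vee[0,1]^2\vee[0,1]$ give the same Cuntz semigroup (Remark 5.10 of \cite{EN})?
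\end{enumerate}

Both answers are negative. For the first question, we determine the whole range of the invariant $G_A$. This set is always norm closed, and is an upper set (if $h\in G_A$ and $h\leq h'$, then $h'\in G_A$). There is no other restriction:

\begin{thm}[Theorem \ref{range}]\label{intro-range}
Let $\Delta$ be a non-empty metrizable Choquet simplex, and let $G$ be a closed upper set of positive continuous affine functions on $\Delta$. There is a simple unital AH algebra $A$ of stable rank one with $(\tr(A),G_A)\cong(\Delta,G)$.
\end{thm}

In particular, $r_\infty$ can fail to exist when $A$ has just two extreme traces and finite radius of comparison (Corollary \ref{no-function}).

The invariants used in \cite{ELN}, \cite{HP}, and \cite{EN} measure dimension. (For simple AH algebras with diagonal maps, the radius of comparison is now known to be half the mean dimension; see \cite{EN-mdim}.) For the second question we introduce a number $\zeta(A)\in[0,1]$, defined from the Cuntz semigroup, which measures something else:

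\begin{thm}[Theorem \ref{homology}]\label{intro-homology}
Let $X$ be a contractible finite simplicial complex whose local dimension is not constant. Let $g\colon X\to[0,1]$ be the local dimension, rescaled affinely to have minimum $0$ and maximum $1$, and let $P$ be the closure of $g^{-1}(0)$. Then, for every UHF-Villadsen algebra $A$ with seed space $X$,
$$\zeta(A)=\max\{g(x):x\in P,\ \mathrm H_*(P,P\setminus\{x\};\Int)\neq0\}.$$
\end{thm}

This leads to the answer to the second question (Corollary \ref{whiskers}). It also shows that the invariant of \cite{EN} does not classify the UHF-Villadsen algebras over contractible complexes:

\begin{thm}[Theorem \ref{family}]
There are UHF-Villadsen algebras $A_t$, $t\in\mathbb Q\cap[0,1]$, over contractible finite simplicial complexes, such that the pairs $(\mathrm{Ell}(A_t),r_\infty(A_t))$ are all isomorphic and the semigroups $\Cu(A_t)$ are pairwise non-isomorphic.
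\end{thm}

For the seed spaces which occur in this family, $\Kzero$, the radius of comparison, and $\zeta$ form a complete invariant (Corollary \ref{classification}). We do not settle the larger problem of whether the Cuntz semigroup and K-theory classify all Villadsen algebras; see Remark \ref{open}.

The Chern class obstruction used throughout is Villadsen's. The construction for Theorem \ref{intro-range} uses point evaluations twisted by line bundles, an idea from \cite{Vill-sr} (see also \cite{Ror}), and merges several systems into one, as in \cite{HP}. Its stable rank is computed by a variant of the familiar nilpotent perturbation argument (cf.~\cite{Vill-perf}). The proof of Theorem \ref{intro-homology} uses Toms's device of placing a Chern class obstruction on a closed subset of a contractible space (\cite{Toms-Ann}).

\section{The range of the set of gap functions}

\subsection{Preliminaries}

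Write $\widehat a(\tau)=\mathrm d_\tau(a)$, and write $1_q$ for a trivial projection, or trivial bundle, of rank $q$. Positive functions are allowed to vanish, and a strict inequality between functions is meant at every point. Elements of a building block are identified with their images at later stages.

Let $A=\varinjlim A_i$ be a unital AH algebra, where $A_i$ has spectrum $X_i$. We shall use the following standard facts.
\begin{enumerate}
\item[(F1)] If $[b']\ll[b]$ in $\Cu(A)$, then there are a positive matrix $b_0$ over some $A_j$ and $\eps>0$ with $b'\precsim(b_0-\eps)_+$ and $b_0\precsim b$.
\item[(F2)] If $h$ is continuous and $h<\widehat b$, then there is a positive contractive matrix $\beta$ over some $A_j$ with $\beta\precsim b$ and $h(\tau)<\tau(\beta)$ for all $\tau$. (Use (F1) and Dini's theorem.)
\item[(F3)] If $\alpha$ is a self-adjoint matrix over $A_j$ and $\tau(\alpha)>0$ for all $\tau\in\tr(A)$, then $\mathrm{Tr}(\alpha(x))>0$ on $X_i$ for all large $i$.
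\item[(F4)] If a projection $e$ and a positive matrix $b$ over $A_j$ satisfy $e\precsim b$ over $A$, then they do so over $A_i$ for all large $i$.
\end{enumerate}
We shall also use Villadsen's obstruction: \emph{if a vector bundle $E$ has non-zero top Chern class, with coefficients in some field, and $1_p\precsim E\oplus1_q$, then $p\leq q$.} Indeed, otherwise $E$ would have the same total Chern class as a bundle of smaller rank. Cohomology of compact spaces is always \v Cech cohomology.

Note that $G_A$ is closed for any unital C*-algebra $A$. If $\widehat a+h<\widehat b$ and $\eps>0$, then there is a continuous function between $\widehat{(a-\eps)_+}$ and $\widehat a$. By compactness, $\widehat{(a-\eps)_+}+h+\delta<\widehat b$ for some $\delta>0$. So, if $h$ is a limit of gap functions, then $(a-\eps)_+\precsim b$ for every $\eps$.

\subsection{The construction}\label{construction}

Fix $\Delta$ and a closed upper set $G\subseteq\aff^+(\Delta)$, and assume that $G^c:=\aff^+(\Delta)\setminus G$ is non-empty. By \cite{LL}, there is a decomposition
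$$\aff(\Delta)=\varinjlim(\Real^{V_i},\Theta_i),$$
with finite sets $V_i$ and positive unital maps $\Theta_i$. The set $G^c$ is relatively open. So, after telescoping, there are positive vectors $h_n\in\Real^{V_n}$ whose images, still denoted by $h_n$, lie in $G^c$ and have every element of $G^c$ as a subsequential limit. Choose $\delta_n,\eps_n\in(0,2^{-n})$ such that
\begin{equation}\label{tolerances}
h_n+\delta_n\notin G\quad\text{and}\quad\norm{h_n}_{\Real^{V_n}}\sum_{i\geq n}\eps_i<\frac{\delta_n}2,\quad n=1,2,\dots.
\end{equation}

The algebra $A_i$ will be the algebra of endomorphisms of a vector bundle $\xi_i$ over
$$X_i=V_i\sqcup X_{i,1}\sqcup\cdots\sqcup X_{i,i}.$$
Each $X_{i,n}$ will be a finite product of complex projective spaces, $X_{i,i}$ will be a point, and $\xi_i$ will have rank greater than $2/\delta_i$ everywhere. Start with any such $\xi_1$.

Once $A_i$ is defined, choose two projections $a_i$ and $b_i$ over $A_i$. The projection $a_i$ has rank one at the point $X_{i,i}$ and is zero elsewhere. The projection $b_i$ is zero outside $V_i$, and
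$$\rank b_i(v)=\lfloor h_i(v)\rank\xi_i(v)\rfloor,\quad v\in V_i.$$
Also choose a dense sequence in $A_i$, and let $\mathcal F_i\subseteq A_i$ consist of the first $i$ terms of each of the sequences chosen so far.

To pass to the next stage, make the following choices, in this order.
\begin{enumerate}
\item Choose a finite set $Y\subseteq X_i$ containing $V_i$ such that each $f\in\mathcal F_i$ attains its norm on $Y$, and such that, if $f$ is singular at some point of $X_{i,n}$, then it is singular at some point of $Y\cap X_{i,n}$.
\item Choose $R$ such that $\xi_i$ embeds in $1_R$, and set $\omega(f)=\bigoplus_{y\in Y}f(y)\otimes1_R$.
\item Choose $N>\rank\omega(b_n)$, $n=1,\dots,i$.
\item Choose $M\geq i(NR+\abs{Y}R^2)$.
\end{enumerate}
For $n\leq i$ and $v\in V_i$, put $q_{n,v}=\rank b_n(v)$, and define
$$X_{i+1,n}=(X_{i,n})^N\times\prod_{v\in V_i}(\Comp\mathrm P^{q_{n,v}})^M.$$
Let $\pi_1,\dots,\pi_N$ be the projections onto $X_{i,n}$, and let $H_{v,l}$, $l=1,\dots,M$, be the hyperplane bundles of the new factors. Define $\xi_{i+1}$ and the unital embedding $\phi_i\colon A_i\to A_{i+1}$ by
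\begin{align}
\phi_i(f)|_{X_{i+1,n}}&=\Big(\bigoplus_{k=1}^Nf\circ\pi_k\Big)\oplus\omega(f)\oplus\Big(\bigoplus_{v\in V_i}\bigoplus_{l=1}^Mf(v)\otimes1_{H_{v,l}}\Big),\quad n\leq i,\label{map}\\
\phi_i(f)(w)&=\omega(f)\oplus\bigoplus_{v\in V_i}f(v)\otimes1_{M_{w,v}},\quad w\in V_{i+1}.\nonumber
\end{align}
At the new point $X_{i+1,i+1}$, repeat the formula for one of the points $w$.

Take $M$ and the multiplicities $M_{w,v}$ large, with the numbers $M_{w,v}\rank\xi_i(v)$ nearly proportional to the entries of the row $w$ of $\Theta_i$. Then the rank condition on $\xi_{i+1}$ holds, and the map $\Phi_i\colon\mathrm C_\Real(X_i)\to\mathrm C_\Real(X_{i+1})$ induced on normalized traces can be made to satisfy
\begin{equation}\label{markov}
\norm{\Phi_i(f)-J_i(f|_{V_i})}\leq\eps_i\norm f,
\end{equation}
where $J_i\colon\Real^{V_i}\to\mathrm C_\Real(X_{i+1})$ is a positive unital map with $J_i(\cdot)|_{V_{i+1}}=\Theta_i$. Set $A=\varinjlim A_i$.

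By \eqref{markov}, the restriction maps and the maps $J_i$ form an approximate intertwining. It identifies $\tr(A)$ with $\Delta$, in such a way that the image of $f\in\mathrm C_\Real(X_n)$ is within $\norm f\sum_{i\geq n}\eps_i$ of the image of $f|_{V_n}$. Hence, by \eqref{tolerances},
\begin{equation}\label{ranks}
\widehat a_n<\delta_n,\quad\|\widehat b_n-h_n\|<\delta_n,\quad\text{and}\quad\widehat b_n\notin G.
\end{equation}
Applying \eqref{markov} to the indicator function of $X_i\setminus V_i$, one also sees that the measure $\tau_i$ induced on $X_i$ by any $\tau\in\tr(A)$ satisfies
\begin{equation}\label{mass}
\tau_i(X_i\setminus V_i)\leq\eps_i.
\end{equation}

\begin{lem}\label{simple}
The C*-algebra $A$ is simple and has stable rank one.
\end{lem}

\begin{proof}
A non-zero closed ideal contains an element $f$ of norm one of some $A_j$. For large $i$, this element is within $1/3$ of $\mathcal F_i$, and so $\omega(f)\neq0$. Then $\phi_i(f)$ vanishes nowhere, and the ideal is $A$.

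For the stable rank, it is enough to show that $\phi_i(f)$ is a limit of invertible elements if $f\in\mathcal F_i$. Only the components $X_{i+1,n}$, $n\leq i$, need attention. The last two summands in \eqref{map} come from constant matrices and are limits of invertible elements. So we may assume that $f$ is singular somewhere on $X_{i,n}$, and hence at a point of $Y$. After multiplication by constant invertible matrices, $\omega(f)$ then has a direct summand $0_R$. Now
$$\Big(\bigoplus_{k=1}^Nf\circ\pi_k\Big)\oplus0_R=\prod_{k=1}^N\big(1\oplus\cdots\oplus(f\circ\pi_k)\oplus\cdots\oplus1\oplus0_R\big).$$
The bundle $\pi_k^*\xi_i$ embeds in $1_R$. Multiplying $(f\circ\pi_k)\oplus0_R$ by the unitary which exchanges this bundle with its copy gives a nilpotent element. So each factor is a limit of invertible elements, and therefore so is the product.
\end{proof}

\subsection{The gap functions of the limit}

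\begin{thm}\label{range}
Let $\Delta$ be a non-empty metrizable Choquet simplex, and let $G\subseteq\aff^+(\Delta)$ be a closed upper set. Then there is a simple unital AH algebra $A$ of stable rank one such that $(\tr(A),G_A)\cong(\Delta,G)$.
\end{thm}

\begin{proof}
If $G=\aff^+(\Delta)$, any simple unital AF algebra with trace simplex $\Delta$ will do. Otherwise, let $A$ be the algebra of Section \ref{construction}. By Lemma \ref{simple}, it remains to show that $G_A=G$.

Let us first show that $G_A\subseteq G$. We assert that, for each $i\geq n$, there is an integer $t\geq0$ such that, over $X_{i,n}$,
$$1_{t+1}\precsim a_n\quad\text{and}\quad b_n\cong E\oplus1_t,$$
where $E$ has non-zero rational top Chern class. For $i=n$, take $t=0$ and $E=0$. At the next stage, \eqref{map} replaces $E$ by
$$\Big(\bigoplus_k\pi_k^*E\Big)\oplus\Big(\bigoplus_{v,l}H_{v,l}^{\oplus q_{n,v}}\Big),$$
which has non-zero top Chern class by the K\"unneth theorem. It replaces $t$ by $Nt+\rank\omega(b_n)$, which is less than $N(t+1)$, and $1_{N(t+1)}\precsim a_n$. This proves the assertion. By Villadsen's obstruction and (F4), $a_n$ is not subequivalent to $b_n$ over $A$.

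Let $h\in G^c$, and pick $\eta>0$ with $h+2\eta\in G^c$. There is $n$ such that $h_n\geq h+\eta$ and $2\delta_n<\eta$. By \eqref{ranks}, $\widehat a_n+h<\widehat b_n$, and so $h\notin G_A$.

Now let $h\in G$, let $\widehat a+h<\widehat b$, and let $\eps>0$. By (F1), there are a positive matrix $a_0\precsim a$ over a building block and $\eta>0$ such that $(a-\eps)_+\precsim a':=(a_0-\eta)_+$. Put $\alpha=\min\{1,a_0/\eta\}$. By (F2) and compactness, there are a positive contraction $b'\precsim b$ over a building block and $\delta>0$ such that
$$\widehat{a'}(\tau)+h(\tau)+\delta\leq\tau(\alpha)+h(\tau)+\delta<\tau(b')\leq\widehat{b'}(\tau),\quad\tau\in\tr(A).$$
Say $a',b'\in\mathrm M_k(A_j)$. By (F3), applied to $b'-\alpha$, one has
\begin{equation}\label{pointwise}
\rank a'(x)\leq\rank b'(x),\quad x\in X_i\sqcup X_{i+1},
\end{equation}
for all large $i$. Fix such an $i$, with $i\geq k$ and $k\eps_i<\delta$. Let us show that $a'\precsim b'$ over $A_{i+1}$. On $V_{i+1}$ and $X_{i+1,i+1}$, this is \eqref{pointwise}.

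Let $n\leq i$. Then there is $v_0\in V_i$ such that
\begin{equation}\label{excess}
\rank b'(v_0)-\rank a'(v_0)>q_{n,v_0}.
\end{equation}
Otherwise \eqref{mass} would give $h+\delta<\widehat{b'}-\widehat{a'}\leq\widehat b_n+k\eps_i$, and hence $\widehat b_n\in G$, contrary to \eqref{ranks}.

Consider the last summand in \eqref{map}. By \eqref{pointwise} and \eqref{excess}, this summand of $b'$ dominates the direct sum of the corresponding summand of $a'$ and
$$\bigoplus_{l=1}^MH_{v_0,l}^{\oplus(q_{n,v_0}+1)}.$$
The homogeneous coordinates form a nowhere zero section of each of these $M$ bundles, so their sum contains $1_M$. The first two summands of $a'$ in \eqref{map} are dominated by a trivial projection of rank $k(NR+\abs YR^2)\leq M$. So $a'\precsim b'$ over $X_{i+1,n}$.

Thus $(a-\eps)_+\precsim a'\precsim b'\precsim b$ for every $\eps>0$, and $h\in G_A$.
\end{proof}

\begin{cor}\label{no-function}
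There is a simple unital AH algebra $A$ of stable rank one, with two extreme traces and $\rc(A)=1$, such that $G_A$ is not of the form $\{h:h\geq r\}$ for any function $r$ on $\tr(A)$. In particular, $A$ has no comparison radius function.
\end{cor}

\begin{proof}
Let $\Delta$ be a segment with end points $\tau_0$ and $\tau_1$, and let $G=\{h:\max\{h(\tau_0),h(\tau_1)\}\geq1\}$. This closed upper set is not convex.
\end{proof}

\begin{rem}
For a non-zero projection $p$, one has $\rc(p(A\otimes\mathcal K)p)=\inf\{\lambda>0:\lambda\widehat p\in G_A\}$. In the example above this is $\min\{1/\tau_0(p),1/\tau_1(p)\}$. When $r_\infty$ exists, it is instead a maximum over traces (Theorem 5.14 of \cite{EN}).
\end{rem}

\section{Comparison along a face of the trace simplex}

From now on, $X$ is a contractible finite simplicial complex, and $A=A(X,(n_i),(k_i))$ is a UHF-Villadsen algebra in the sense of Section 5 of \cite{EN}. That is, $A$ is a simple inductive limit of the algebras
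$$A_i=\mathrm M_{m_i}(\mathrm C(X^{d_i})),\quad d_i=\prod_{j<i}n_j,\quad m_i=\prod_{j<i}(n_j+k_j),$$
the $i$th map consists of the $n_i$ coordinate projections and $k_i$ point evaluations, and
$$\Lambda_i:=\prod_{j\geq i}\frac{n_j}{n_j+k_j}\longrightarrow1.$$
Put $\gamma=\Lambda_1=\lim d_i/m_i>0$. The map $\phi_{i,l}\colon A_i\to A_l$ consists of $N=d_l/d_i$ coordinate projections and $m_l/m_i-N$ point evaluations, and
\begin{equation}\label{count}
N\geq\Lambda_im_l/m_i.
\end{equation}
Since $X$ is contractible, every projection $e\in A\otimes\mathcal K$ is equivalent to a constant projection at a finite stage. In particular, $\widehat e$ is a number.

Denote by $\mathcal M(\cdot)$ the space of probability measures, and by $\av\colon\mathcal M(X^{d_l})\to\mathcal M(X^{d_i})$ the average of the push-forwards along the $N$ coordinate projections. For $\tau\in\tr(A)$, let $\tau_i\in\mathcal M(X^{d_i})$ be its restriction to $A_i$, and put $\nu_i^\tau=\lim_l\av(\tau_l)$. By Lemma 4.1 of \cite{ELN} and its proof, $\tau\mapsto(\nu_i^\tau)$ is an affine homeomorphism
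\begin{equation}\label{traces}
\tr(A)\cong\varprojlim(\mathcal M(X^{d_i}),\av),\quad\text{and}\quad\norm{\nu_i^\tau-\tau_i}\leq2(1-\Lambda_i).
\end{equation}
Write $\mu_\tau=\nu_1^\tau\in\mathcal M(X)$. For $x\in X^{d_l}$, let $\tau_x$ be the trace for which $\nu_j$ is the Dirac measure at $(x,\dots,x)$ for all $j\geq l$.

It follows from \eqref{traces} that, for $h\in\aff(\tr(A))$ and any matrix $\beta$ over $A_j$,
\begin{equation}\label{uniform}
\sup_\tau\abs{\int h(\tau_x)\,\mathrm d\tau_l(x)-h(\tau)}\to0\quad\text{and}\quad\sup_{x\in X^{d_l}}\abs{\frac{\mathrm{Tr}(\phi_{j,l}(\beta)(x))}{m_l}-\tau_x(\beta)}\to0
\end{equation}
as $l\to\infty$. (For the first limit, it is enough to consider the functions $\tau\mapsto\int f\,\mathrm d\nu_i^\tau$, which are dense.)

The local dimension $\locdim(x)$ is the largest dimension of a simplex containing $x$. In the present notation, the computation of Elliott and Niu reads as follows.

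\begin{thm}[Theorem 5.5 of \cite{EN}]\label{EN-thm}
One has $G_A=\{h:h\geq r_\infty\}$, where
$$r_\infty(\tau)=\frac\gamma2\int_X\locdim\,\mathrm d\mu_\tau.$$
In particular, $r_\infty=\inf G_A$.
\end{thm}

By an \emph{exposed face} we mean the zero set of an element of $\aff^+(\tr(A))$, provided that it is non-empty. For instance, a non-empty closed set $C\subseteq X^{d_i}$ determines the exposed face
$$K_C=\{\tau:\nu_i^\tau(C)=1\}.$$

\begin{defn}
Let $K$ be an exposed face, and let $b\in(A\otimes\mathcal K)^+$. Define $s_K(b)$ to be the supremum of $\widehat e-\widehat{e'}$ over all pairs of projections $e,e'\in A\otimes\mathcal K$ with the following property: there is $h\in\aff^+(\tr(A))$, vanishing on $K$, such that
\begin{equation}\label{along}
e\precsim b\oplus e'\oplus c\quad\text{for all }c\in(A\otimes\mathcal K)^+\text{ with }\widehat c>h.
\end{equation}
\end{defn}

This definition uses only $\Cu(A)$ and $[1_A]$, and $s_K(b)$ is increasing in $[b]$. The next two lemmas show that it counts the stably independent sections of $b$ over the part of the spectrum which corresponds to $K$.

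\begin{lem}\label{to-sections}
Let $C\subseteq X^{d_i}$ be closed and non-empty, and let $b$ be a positive matrix over $A_i$ with $s_{K_C}(b)>\lambda$. Then, for all large $l$, there are $p$ and $q$ such that $p-q>\lambda m_l$ and
$$1_p\precsim\phi_{i,l}(b)\oplus1_q\quad\text{over }C^{d_l/d_i}.$$
\end{lem}

\begin{proof}
Choose $e$, $e'$, and $h$ as in \eqref{along}, and $\eps\in(0,1)$, such that $\widehat e-\widehat{e'}>\lambda+2\eps$. For $j\geq i$, consider the diagonal matrix
$$c(x)=\bigoplus_{k\geq0}\big(m_j(h(\tau_x)+\eps)-k\big)_+,\quad x\in X^{d_j},$$
which has rank $\lceil m_j(h(\tau_x)+\eps)\rceil$. By \eqref{uniform}, $j$ may be chosen so large that
$$\widehat c>h\quad\text{and}\quad\frac1{m_j}+(1-\Lambda_j)(\norm h+2)<\eps.$$
By \eqref{along} and (F4), $e\precsim b\oplus e'\oplus c$ over $A_l$ for all large $l$.

If $x\in C^{d_j/d_i}$, then $\tau_x\in K_C$, and so $h(\tau_x)=0$. Therefore the restriction of $\phi_{j,l}(c)$ to $C^{d_l/d_i}$ is constant. By \eqref{count}, its rank is less than $2\eps m_l$. Take $p=\widehat em_l$, and let $q$ be the sum of this rank and $\widehat{e'}m_l$.
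\end{proof}

\begin{lem}\label{from-sections}
Let $K$ be an exposed face, let $b$ be a positive matrix over $A_i$, and let $\lambda>0$. Suppose that $f_1,\dots,f_p\colon X^{d_i}\to[0,1]$ are continuous, that $\mathrm{diag}\{f_1,\dots,f_p\}\precsim b\oplus1_q$ over $X^{d_i}$, and that
\begin{equation}\label{integral}
\int(f_1+\cdots+f_p)\,\mathrm d\nu_i^\tau>q+\lambda
\end{equation}
for all $\tau\in K$. Then $s_K(b)\geq\Lambda_i\lambda/m_i$.
\end{lem}

\begin{proof}
Let $e'$ be the projection $1_p$ at stage $i$, and let $e$ be a projection with $\widehat e\leq\widehat{e'}+\Lambda_i\lambda/m_i$. The traces of projections are dense in $\Real^+$, so it is enough to verify \eqref{along} for this pair.

Let $O\supseteq K$ be the open set of traces which satisfy \eqref{integral}. Taking a large multiple of a function with zero set $K$, we obtain $h\in\aff^+(\tr(A))$ which vanishes on $K$ and is at least $\widehat e+\dim(X)+1$ outside $O$.

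Let $\widehat c>h$. By (F2) and \eqref{uniform}, for large $l$ there is a positive matrix $c_0\precsim c$ over $A_l$ with $\rank c_0(x)\geq m_l(h(\tau_x)-1)$ for all $x$. We may assume that $e$ is a constant projection at stage $l$. Cover $X^{d_l}$ by the closed sets
$$Z=\{x:\tau_x\in\overline O\}\quad\text{and}\quad Z'=\{x:\tau_x\notin O\}.$$

Over $Z'$, the rank of $c_0$ exceeds the rank of $e$ by at least $\dim(X^{d_l})$. A rank gap of half the dimension of the base space implies Cuntz subequivalence (Theorem 4.6 of \cite{Toms-CMP}), and so $e\precsim c_0$ over $Z'$.

Put $N=d_l/d_i$ and $s=\lfloor N(p-q-\lambda)\rfloor$. For $x=(x_1,\dots,x_N)\in Z$, the $Np$ numbers $f_k(x_j)$ have sum at least $N(q+\lambda)$, and so at most $s$ of them vanish. Let $D(x)$ be the diagonal matrix with these entries. Let $W$ be an $s\times Np$ Vandermonde matrix, so that any $s$ of its columns are independent. Then $D(x)+W^*W$ is invertible on $Z$, and hence
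$$1_{Np}\precsim D\oplus1_s\precsim\phi_{i,l}(b)\oplus1_{Nq+s}\quad\text{over }Z.$$
(Compare the analysis of diagonal elements in \cite{CT}.) At stage $l$, the rank of $e'$ is at least $Np\geq Nq+s$. By \eqref{count},
$$Np-(Nq+s)\geq N\lambda\geq\Lambda_i\lambda m_l/m_i.$$
Adding a trivial projection to both sides therefore gives $e\precsim\phi_{i,l}(b)\oplus e'$ over $Z$.

Choose matrices $v$ and $v'$ which implement these two subequivalences, and extend them to $X^{d_l}$. Then $v^*(\phi_{i,l}(b)\oplus e')v+v'^*c_0v'\geq e$ everywhere. Hence $e\precsim b\oplus e'\oplus c$.
\end{proof}

\section{The Cuntz semigroup and local homology}

Assume from now on that the local dimension of $X$ is not constant. Set
$$g=\frac{\locdim-\min\locdim}{\max\locdim-\min\locdim}\quad\text{and}\quad P=\overline{g^{-1}(0)}.$$
So $P$ is the union of the maximal simplices of smallest dimension. Write $g(\tau)=\int g\,\mathrm d\mu_\tau$. By Theorem \ref{EN-thm},
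\begin{equation}\label{g}
g(\tau)=\frac{r_\infty(\tau)-\min r_\infty}{\max r_\infty-\min r_\infty}.
\end{equation}

Let $F$ be the closure of $\{\tau:g(\tau)=0\}$. Then $F=K_P$. Indeed, $F\subseteq K_P$ since $K_P$ is closed. Conversely, choose Borel maps $P\to g^{-1}(0)$ which converge uniformly to the identity. Applied to every coordinate, they carry the measures $\nu_i^\tau$ of a trace $\tau\in K_P$ to those of traces which converge to $\tau$ and on which $g$ vanishes.

\begin{defn}
Call $t\in[0,1]$ \emph{sufficient} if, whenever $[b']\ll[b]$ in $\Cu(A)$, there is an exposed face $K\subseteq F\cap\{\tau:g(\tau)\leq t\}$ such that
$$s_K(b')\leq s_F(b).$$
Define $\zeta(A)$ to be the infimum of the sufficient numbers. (The number $1$ is sufficient, with $K=F$.)
\end{defn}

\begin{lem}\label{invariance}
Let $A$ and $B$ be algebras as above. An isomorphism $\Cu(A)\cong\Cu(B)$, not necessarily preserving the class of the unit, induces an affine homeomorphism $\tr(A)\cong\tr(B)$ which preserves $g$ and $F$. Moreover, $\zeta(A)=\zeta(B)$.
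\end{lem}

\begin{proof}
The compact elements of these semigroups are the classes of projections. Since the algebras are nuclear, the functionals which are finite on compact elements are given by bounded traces. The class $[1_A]$ is sent to the class of a projection, which has constant trace $\kappa>0$. So there is an affine homeomorphism of the trace simplices under which all rank functions are multiplied by $\kappa$. The gap functions, $r_\infty$, and the numbers $s_K(b)$ are then also multiplied by $\kappa$. The assertions follow from \eqref{g} and the definitions.
\end{proof}

To compute $\zeta(A)$ we need two topological lemmas. The first is a variant of the principle that homologically negligible sets become homotopically negligible in products (cf.~\cite{DW}).

\begin{lem}\label{push}
Let $Q$ be a subcomplex of $P$ such that $\mathrm H_*(P,P\setminus\{x\};\Int)=0$ for all $x\in Q$, and let $d\geq2$. Then the identity map of $P^d$ is a uniform limit of continuous maps into
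$$\Omega=\{x\in P^d:\text{at most one coordinate of $x$ lies in $Q$}\}.$$
\end{lem}

\begin{proof}
Every point of $P^d$ has arbitrarily small neighbourhoods $U=U_1\times\cdots\times U_d$, where the $U_k$ are open stars of vertices in a subdivision of $P$. Put $U_k'=U_k\setminus Q$. By hypothesis, every simplex of $Q$ has acyclic link in $P$. Filtering $Q$ by skeleta, one obtains $\mathrm H_*(U_k,U_k')=0$, and so $U_k'$ is acyclic.

The set $U\cap\Omega$ is the union of the open acyclic sets
$$U_1'\times\cdots\times U_{k-1}'\times U_k\times U_{k+1}'\times\cdots\times U_d',\quad k=1,\dots,d.$$
Any two of these meet in the acyclic set $U_1'\times\cdots\times U_d'$. So $U\cap\Omega$ is acyclic, by the Mayer-Vietoris sequence. By van Kampen's theorem, its fundamental group is a quotient of $\prod_k\pi_1(U_k')$ in which every factor is trivial. Hence $U\cap\Omega$ is weakly contractible.

Thus $\Omega$ is dense, and, by compactness of $P^d$, sufficiently small spheres in $\Omega$ bound uniformly small balls in $\Omega$. The required maps can now be constructed skeleton by skeleton on a fine triangulation of $P^d$.
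\end{proof}

\begin{lem}\label{block}
Let $x_0\in P$ satisfy $\mathrm H_*(P,P\setminus\{x_0\};\Int)\neq0$, and let $n\geq2$ be even. Then there are $R\in\mathbb N$, an element $\beta\in\mathrm M_R(\mathrm C(X^{n+1}))^+$, a closed set $S\subseteq P^{n+1}$, and a function $f\in\mathrm C(X^{n+1})^+$ such that
\begin{enumerate}
\item $\beta|_S$ is a projection whose top Chern class is non-zero with coefficients in some field, and
\item $f\precsim(\beta-\frac13)_+$, and the zeros of $f$ in $P^{n+1}$ lie in $\{x_0\}^n\times P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be a closed cone neighbourhood of $x_0$ in $P$, with link $L$. Then $L$ is non-empty and not acyclic. Let $j-1$ be the largest degree in which its reduced integral cohomology is non-zero. Choose a prime $\ell$ and a class in this degree which is not divisible by $\ell$.

If $j\geq2$, this class is pulled back from the generator by a map $L\to S^{j-1}$, since the obstructions lie in higher degrees, where the cohomology of $L$ vanishes with all coefficients. If $j=1$, take any continuous surjection $L\to S^0$. In both cases, the cone of this map is a map
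$$\psi\colon(V,L)\to(B^j,S^{j-1}),\quad\psi^{-1}(0)=\{x_0\},$$
which is non-zero on $\mathrm H^j(\,\cdot\,;\Int/\ell)$.

Choose an arc $J\subseteq P$ and a continuous function $\theta\colon P\to[-1,1]$ which maps $J$ homeomorphically onto $[-1,1]$. Put $2r=jn$, and define
$$\Psi=\psi\times\cdots\times\psi\times\theta\colon V^n\times P\to B:=(B^j)^n\times[-1,1]\subseteq\Real^{2r+1}.$$
By the K\"unneth theorem, the generator of $\mathrm H^{2r+1}(B,\partial B;\Int/\ell)$ has non-zero pull-back to the pair $(V,L)^n\times(J,\partial J)$.

The manifold $M=(S^2)^r$ embeds smoothly in $\Real^{2r+1}$. (A closed hypersurface of $\Real^k$ has trivial normal bundle in $\Real^{k+2}$, so its product with $S^2$ is a hypersurface there.) The sum $E$ of the $r$ Hopf bundles has a section $\sigma$ with a single zero, and its top Chern class generates $\mathrm H^{2r}(M;\Int/\ell)$. Place $M$ in the interior of $B$ so that this zero is the origin and the normal line there is the last coordinate axis. Set
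$$S=\Psi^{-1}(M)\cap(V^n\times J).$$
The Mayer-Vietoris coboundary for the two sides of $M$ carries $c_r(E)$ to a generator of $\mathrm H^{2r+1}(B,\partial B;\Int/\ell)$. By naturality, $c_r(\Psi^*E)$ is non-zero over $S$.

Extend $E$, regarded as a projection in $\mathrm M_{2r}$, and $\sigma$ to a tubular neighbourhood of $M$ in the interior of $B$, by normal projection. Then $\sigma$ vanishes only on the last coordinate axis. Let $\chi\colon B\to[0,1]$ be continuous, equal to $1$ on $M$, and supported in this neighbourhood. Define
$$\beta=\big(\chi E\oplus(1-\chi)\big)\circ\Psi\quad\text{and}\quad v=(\chi\sigma\oplus1)\circ\Psi.$$
Both are constant on the frontier of $V^n\times P$ in $P^{n+1}$. Extend them by these constants to $P^{n+1}$, and then continuously to $X^{n+1}$, keeping $\beta$ positive. Then (1) holds, with $R=2r+1$.

Put $f=v^*(\beta-\frac13)_+v$. On $V^n\times P$ this is the pull-back of
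$$(\chi-\tfrac13)_+\chi^2\norm\sigma^2+(\tfrac23-\chi)_+,$$
which vanishes only on the last coordinate axis. On the rest of $P^{n+1}$ it is equal to $2/3$. This proves (2).
\end{proof}

\begin{thm}\label{homology}
Let $A$ be a UHF-Villadsen algebra whose seed space is a contractible finite simplicial complex of non-constant local dimension. Then
$$\zeta(A)=\max\{g(x):x\in P,\ \mathrm H_*(P,P\setminus\{x\};\Int)\neq0\}.$$
\end{thm}

\begin{proof}
Denote the right-hand side by $t_0$. It is defined, since the interior points of the maximal simplices of $P$ have non-zero local homology.

Let us first show that every $t\in(t_0,1]$ is sufficient. Let $[b']\ll[b]$. Choose a stage $i$, with $d_i\geq2$ and $t_0+1/d_i\leq t$, and choose $b_0$ over $A_i$ and $\eps>0$ as in (F1). Apply Lemma \ref{push} to the subcomplex $Q=\{x\in P:g(x)>t_0\}$. This gives a map $\rho\colon P^{d_i}\to\Omega$ such that $\norm{b_0\circ\rho-b_0}<\eps$ on $P^{d_i}$, and hence
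\begin{equation}\label{pullback}
(b_0-\eps)_+\circ\rho\precsim b_0\quad\text{over }P^{d_i}.
\end{equation}
Put $C=\rho(P^{d_i})$. Then $K_C\subseteq F$, and $g\leq t_0+1/d_i\leq t$ on $K_C$.

Suppose that $0<\lambda<s_{K_C}(b')$. By Lemma \ref{to-sections}, for all large $l$ there are $p$ and $q$ with $p-q>\lambda m_l$ and
$$1_p\precsim\phi_{i,l}((b_0-\eps)_+)\oplus1_q\quad\text{over }C^{d_l/d_i}.$$
Pull this back by $\rho\times\cdots\times\rho$. The point evaluations are not affected, and so \eqref{pullback} gives $1_p\precsim\phi_{i,l}(b_0)\oplus1_q$ over $P^{d_l}$. This relation persists on a neighbourhood of $P^{d_l}$. So there is a continuous $f\colon X^{d_l}\to[0,1]$, equal to $1$ on $P^{d_l}$, with $f1_p\precsim\phi_{i,l}(b_0)\oplus1_q$. Lemma \ref{from-sections}, at stage $l$, gives $s_F(b)\geq\Lambda_l\lambda$. Letting $l\to\infty$, and noting that $s_F(b)\geq0$ in any case, we obtain $s_{K_C}(b')\leq s_F(b)$.

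Now let $0\leq t<t_0$, and let us show that $t$ is not sufficient. Choose a point $x_0$ at which the maximum is attained, and an even $n$ such that
$$\kappa:=\frac12\Big(\frac1{n+1}-\frac t{nt_0}\Big)>0.$$
Let $R$, $\beta$, $S$, and $f$ be given by Lemma \ref{block}. Then choose $i$ so large that
\begin{equation}\label{late}
\kappa d_i>1\quad\text{and}\quad R(1-\Lambda_i)<\kappa\Lambda_i.
\end{equation}
Select $w=\lfloor d_i/(n+1)\rfloor$ disjoint blocks of $n+1$ coordinates of $X^{d_i}$, with projections $\pi_1,\dots,\pi_w$, and put
$$b=\bigoplus_{k=1}^w\beta\circ\pi_k\quad\text{and}\quad b'=(b-\tfrac13)_+.$$
Then $[b']\ll[b]$.

Fixing the unused coordinates, regard $S^w$ as a subset of $P^{d_i}$. Let $l>i$ and $N=d_l/d_i$. Over $S^{wN}$, the element $\phi_{i,l}(b)$ is the direct sum of a bundle with non-zero top Chern class, by the K\"unneth theorem, and a constant matrix. By \eqref{count}, the rank of the constant matrix is at most $Rw(1-\Lambda_i)m_l/m_i$. Villadsen's obstruction and Lemma \ref{to-sections}, with $C=P^{d_i}$, now give
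\begin{equation}\label{upper}
s_F(b)\leq R(1-\Lambda_i)d_i/m_i.
\end{equation}

On the other hand, let $K\subseteq F$ be any exposed face on which $g\leq t$, and let $\tau\in K$. The measure $\nu_i^\tau$ is carried by $P^{d_i}$, and $\mu_\tau(\{x_0\})\leq t/t_0$. So the expected number of coordinates equal to $x_0$ is at most $d_it/t_0$. A block on which $f$ vanishes contains at least $n$ such coordinates. Hence
$$\sum_{k=1}^w\nu_i^\tau(\{f\circ\pi_k>0\})\geq w-\frac{d_it}{nt_0}\geq2\kappa d_i-1>\kappa d_i.$$
By Dini's theorem on $K$, there is a constant $c>0$ such that the functions $f_k=\min\{1,cf\circ\pi_k\}$ satisfy $\int\sum_kf_k\,\mathrm d\nu_i^\tau>\kappa d_i$ for all $\tau\in K$. Also, $\mathrm{diag}\{f_1,\dots,f_w\}\precsim b'$. By Lemma \ref{from-sections}, \eqref{late}, and \eqref{upper},
$$s_K(b')\geq\kappa\Lambda_id_i/m_i>s_F(b).$$
Since $b$ and $b'$ do not depend on $K$, the number $t$ is not sufficient.
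\end{proof}

\begin{cor}\label{whiskers}
Let $X_1=[0,1]\vee[0,1]^2$ and $X_2=[0,1]\vee[0,1]^2\vee[0,1]$, where each interval is attached by an end point. The two attaching points in $X_2$ may be equal or distinct. If $A$ and $B$ are UHF-Villadsen algebras with seed spaces $X_1$ and $X_2$, then $\Cu(A)\ncong\Cu(B)$.
\end{cor}

\begin{proof}
For $X_1$, the complex $P$ is an arc, and the only point of $P$ at which $g\neq0$ is an end point. So $\zeta(A)=0$, and, by \eqref{traces}, the set $F\cap\{g=1\}$ consists of a single trace.

If the attaching points in $X_2$ are equal, then $P$ is an arc with $g=1$ at an interior point, and so $\zeta(B)=1$. If they are distinct points $x$ and $y$, then $F\cap\{g=1\}$ contains the two traces $\tau_x$ and $\tau_y$. In both cases Lemma \ref{invariance} applies.
\end{proof}

\section{Villadsen algebras with the same comparison radius function}

Let $D=[0,1]^2$, and form the wedges below by identifying the origins:
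$$Y_1=(D\vee[0,1])\times[0,1]\quad\text{and}\quad Y_2=(D\vee[-1,1])\times[0,1].$$
Consider a seed space $X=Y_1^u\times Y_2^v$, with $u+v\geq1$. Then $g(x)$ is the proportion of the $u+v$ coordinates of $x$ which lie in $D\times[0,1]$, and $\locdim=(u+v)(2+g)$. The complex $P$ is a cube, so its local homology is non-zero exactly at its interior points. At such a point, only the $Y_2$-coordinates can lie in $D\times[0,1]$, and all of them may do so. By Theorem \ref{homology},
\begin{equation}\label{ratio}
\zeta(A)=\frac v{u+v}.
\end{equation}

Let us show that the pair $(\tr(A),g)$ does not see this ratio. Define a height function $\pi\colon Y_k\to[-1,1]$ by $\pi(y,s)=-\norm y_\infty$ for $y\in D$, and $\pi(y,s)=\abs y$ otherwise. Let $Z$ and $Z'$ be two products of $q$ factors, each factor being $Y_1$ or $Y_2$. On these spaces and their powers, write $\pi$ for the coordinatewise height. We shall use three properties.
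\begin{enumerate}
\item The function $g$ factors through $\pi$.
\item There are a compact metrizable space $\Gamma$ and a continuous surjection $\kappa\colon[-1,1]^q\times\Gamma\to Z'$ with $\pi(\kappa(y,w))=y$, and similarly for $Z$. This holds because $D\vee[0,1]$ and $D\vee[-1,1]$ are wedges of two cones. We use $\kappa$ coordinatewise on powers as well.
\item Each of $Z$ and $Z'$ has a coordinate $s\in[0,1]$ which can be changed freely without changing $\pi$.
\end{enumerate}

Call a continuous map $\xi\colon Z'^d\to\mathcal M(Z^d)$ a \emph{kernel} if $\xi(x')$ is carried by $\{x:\pi(x)=\pi(x')\}$ for every $x'$. Call it \emph{full} if its range contains all Dirac measures. Extend $\xi$ affinely and continuously to $\mathcal M(Z'^d)$.

\begin{lem}\label{kernels}
Full kernels exist. Moreover, let $\xi\colon Z'^d\to\mathcal M(Z^d)$ be a full kernel, let $\mathcal F\subseteq\mathrm C_\Real(Z^d)$ be finite, and let $\eps>0$. Then, for all large $N$, there is a full kernel $\eta\colon Z^{dN}\to\mathcal M(Z'^{dN})$ such that
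\begin{equation}\label{triangle}
\max_{f\in\mathcal F}\abs{\langle\xi(\av\eta(x))-\av\delta_x,f\rangle}\leq\eps,\quad x\in Z^{dN}.
\end{equation}
\end{lem}

\begin{proof}
Map the Cantor set onto $\Gamma^{dN}$ and interpolate linearly across its gaps. This gives a continuous map $\omega\colon[0,1]\to\mathcal M(\Gamma^{dN})$ whose range contains all Dirac measures. With $s(x)$ the free coordinate of the first factor of $x$, put
$$\eta_1(x)=\kappa(\pi(x),\,\cdot\,)_*\,\omega(s(x)).$$
This is a full kernel, which proves the first assertion.

For $z_0\in Z^d$, choose $w$ such that $\xi(\kappa(\pi(z_0),w))=\delta_{z_0}$. For $z$ near $z_0$, the measures $\xi(\kappa(\pi(z),w))$ and $\delta_z$ agree within $\eps$ on $\mathcal F$. A partition of unity then gives a kernel $\sigma\colon Z^d\to\mathcal M(Z'^d)$ such that $\xi(\sigma(z))$ and $\delta_z$ agree within $\eps$ on $\mathcal F$ for all $z$. So the kernel
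$$\eta_0(x_1,\dots,x_N)=\sigma(x_1)\times\cdots\times\sigma(x_N)$$
satisfies \eqref{triangle}.

Let $e(x)$ be the left-hand side of \eqref{triangle} for $\eta_1$. Choose a continuous $\chi\colon Z^{dN}\to[0,1]$ which is $1$ where $e\leq\eps/2$ and $0$ where $e\geq\eps$. Then $\eta=\chi\eta_1+(1-\chi)\eta_0$ is a kernel which satisfies \eqref{triangle}.

It remains to show that $\eta$ is full. Let $x'=(x_1',\dots,x_N')\in(Z'^d)^N$, and sample $x_1,\dots,x_N$ independently with laws $\xi(x_1'),\dots,\xi(x_N')$. By Chebyshev's inequality, if $N$ is large in terms of $\mathcal F$ and $\eps$ alone, there is an outcome $x$ such that $\pi(x)=\pi(x')$ and such that $\av\delta_x$ and $\xi(\av\delta_{x'})$ agree within $\eps/4$ on $\mathcal F$. Change $s(x)$ so that $\eta_1(x)=\delta_{x'}$. This changes $\langle\av\delta_x,f\rangle$ by at most $2\norm f/N$. So $e(x)\leq\eps/2$ if $N$ is large, and then $\eta(x)=\delta_{x'}$.
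\end{proof}

\begin{thm}\label{family}
There are UHF-Villadsen algebras $A_t$, $t\in\mathbb Q\cap[0,1]$, whose seed spaces are contractible finite simplicial complexes, with the following properties.
\begin{enumerate}
\item For all $t$ and $t'$, there is an isomorphism of the Elliott invariants of $A_t$ and $A_{t'}$ which carries $r_\infty(A_t)$ to $r_\infty(A_{t'})$.
\item One has $\zeta(A_t)=t$. So, if $t\neq t'$, then $\Cu(A_t)\ncong\Cu(A_{t'})$, and $A_t$ and $A_{t'}$ are not stably isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Fix growth sequences $(n_i)$ and $(k_i)$ with $\gamma>0$ such that $i$ divides $n_i$. For $t=v/q$, put $X_t=Y_1^{q-v}\times Y_2^v$, and choose $i_0\geq2$ such that $q$ divides $d_{i_0}$. Let $A_t$ be a UHF-Villadsen algebra whose building blocks are $\mathrm C(X_t)$ followed by
$$\mathrm M_{m_i}(\mathrm C(X_t^{d_i/q})),\quad i\geq i_0.$$
Assertion (2) follows from \eqref{ratio} and Lemma \ref{invariance}.

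For every $t$, the group $\Kzero(A_t)$ is $\bigcup_i\frac1{m_i}\Int$ with its usual order and unit, and $\mathrm K_1(A_t)=0$. By Theorem \ref{EN-thm},
$$r_\infty(A_t)=\frac\gamma2(2+g).$$
So, for (1), it is enough to find an affine homeomorphism $\tr(A_t)\cong\tr(A_{t'})$ which preserves $g$.

Start both systems at a common stage $j$. Their spectra $Z$ and $Z'$ at this stage are both products of $d_j$ factors, and the later spectra are $Z^{d_i/d_j}$ and $Z'^{d_i/d_j}$. Apply Lemma \ref{kernels} repeatedly, exchanging $Z$ and $Z'$ each time. Choose the tolerances to be summable, and choose the finite sets to exhaust dense sequences and to contain the images of the earlier finite sets.

The positive unital maps dual to these kernels form an approximate intertwining of the systems $(\mathrm C_\Real(Z^{d_i/d_j}),\av^*)$ and $(\mathrm C_\Real(Z'^{d_i/d_j}),\av^*)$. By \eqref{traces}, this induces an affine homeomorphism $\tr(A_t)\cong\tr(A_{t'})$. Every kernel commutes exactly with push-forward by $\pi$. So the homeomorphism preserves the distribution of the heights, and therefore preserves $g$.
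\end{proof}

\begin{cor}\label{classification}
Let $A$ and $B$ be UHF-Villadsen algebras with seed spaces of the form $Y_1^u\times Y_2^v$, not necessarily the same. Then the following conditions are equivalent:
\begin{enumerate}
\item $A\cong B$;
\item $(\Cu(A),[1_A])\cong(\Cu(B),[1_B])$;
\item $(\Kzero(A),\Kzero^+(A),[1_A]_0)\cong(\Kzero(B),\Kzero^+(B),[1_B]_0)$, $\rc(A)=\rc(B)$, and $\zeta(A)=\zeta(B)$.
\end{enumerate}
\end{cor}

\begin{proof}
It is clear that (1) implies (2), and (2) implies (3) by Lemma \ref{invariance}. Assume (3). By \eqref{ratio}, the two seed spaces are Cartesian powers of one contractible finite complex. Theorem 1.2 of \cite{ELN} states that Villadsen algebras with non-zero radius of comparison, over finite powers of a fixed connected, finite-dimensional, solid, K-contractible space, are classified by the order-unit $\Kzero$-group and the radius of comparison. A contractible finite complex satisfies these hypotheses, and so $A\cong B$.
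\end{proof}

\begin{rem}\label{open}
The definition of $\zeta$ uses $r_\infty$ to locate the strata of $X$ inside the trace simplex, so it gives no information when the local dimension is constant. For example, we do not know whether the interval and the tripod give the same algebras. Nor do we know whether two UHF-Villadsen algebras with isomorphic Cuntz semigroups (with the class of the unit) and isomorphic $\mathrm K_1$-groups must be isomorphic.
\end{rem}

\end{document}
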